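\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarksnumbered]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\de}{\mathrm d}
\newcommand{\W}{\mathcal W}
\newcommand{\Hi}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\ind}{\mathrm n_-}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The index theorem for pseudo focal points]{A short proof of the Morse index theorem for pseudo focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A timelike Jacobi field along a Lorentzian geodesic determines a constrained index form and a set of pseudo focal instants. A theorem of Javaloyes, Masiello and Piccione equates the index of the form with the number of these instants. We give a short, self-contained proof, based on one explicit projection along the Jacobi field. It yields an index formula for every timelike Jacobi field, with no admissibility assumption. The original statement turns out to have one exception: pseudo focal instants can fill an interval, even in a smooth stationary spacetime. In every other case our formula reduces to the original one.
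\end{abstract}

\maketitle

\section{Introduction}

Along a spacelike geodesic of a Lorentzian manifold, both sides of the classical Morse index theorem lose their meaning. The index form has infinite index, and conjugate instants need not be isolated \cite{Hel94,PiTa03}. In a stationary spacetime the first difficulty is removed by using the conservation law of the timelike Killing field as a constraint \cite{GiPi99}. Giannoni, Masiello, Piccione and Tausk \cite{GMPT01} showed that only a timelike Jacobi field $\mathcal Y$ along the geodesic is needed. They proved that the index form has finite index on the fields $V$ for which
\[
c(V)=g(V',\mathcal Y)-g(V,\mathcal Y')
\]
is constant, and they expressed this index through the Maslov index.

Javaloyes, Masiello and Piccione \cite{JMP} imposed the stronger constraint $c(V)=0$. They called an instant $t$ \emph{pseudo focal} when a certain inhomogeneous Jacobi equation has a nonzero solution vanishing at $t$; this happens exactly when the constrained form degenerates on $[0,t]$. Their main theorem \cite[Theorems 4.7 and 4.9]{JMP} says that the constrained index is the number of pseudo focal instants, counted with multiplicity, plus a finite dimensional term if the final endpoint is free. They assume that $\mathcal Y(0)$ is not orthogonal to the initial submanifold, or that $\mathcal Y$ is \emph{admissible} ($\mathcal Y$ and $\mathcal Y'$ are independent at $0$), or that $\mathcal Y$ is \emph{singular} ($\mathcal Y$ and $\mathcal Y'$ are dependent everywhere). The purpose of this note is to give a simpler proof, which uses none of these assumptions.

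\smallskip

Our result is the following. Let $\nu(t)$ be the multiplicity of $t$ as a pseudo focal instant. For every timelike Jacobi field, $\nu$ is a step function, and the constrained index with fixed final endpoint equals
\[
\sum_{0<t<1}\big[\nu(t)-\nu(t^+)\big]
\]
(Theorem~\ref{thm:main}). If the pseudo focal instants contain no interval, then they are finite in number and $\nu(t^+)=0$ for all $t$, so this is the formula of \cite{JMP}. That is always so when $\mathcal Y$ is singular, when $\mathcal Y$ and $\mathcal Y'$ are independent on a dense set, or when the data are real analytic. The term for a free final endpoint is added in Theorems~\ref{thm:twoends} and~\ref{thm:geom}.

In the remaining case the statement printed in \cite{JMP} is false, since it equates a finite index with an infinite count. Section~\ref{sec:examples} shows that this case occurs for an admissible Killing field in a smooth stationary spacetime. We therefore prove the theorem in all the cases where it holds, and a corrected formula in the others. The initial condition that defines pseudo Jacobi fields also needs two small corrections, described in Remark~\ref{rem:conventions}.

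\smallskip

The proof in \cite{JMP}, the only one we know of, starts from the difficulty that the increasing family of constrained spaces is not known to be continuous. The spaces are rescaled to a fixed interval and shown, case by case, to form a $C^1$-curve in the Grassmannian of a Hilbert space. This calls for an index theorem with moving forms and moving domains, and for a separate study of the initial instant. The kernel is computed by a second argument, involving an $L^2$-density theorem and the adjoints of two integral operators.

Here all these steps are replaced by one observation. A field $W$ can be made to satisfy the constraint by subtracting a field $f\mathcal Y$, where $f$ is an explicit integral, and the boundary conditions survive when a single linear functional $\ell$ vanishes on $W$. The pseudo Jacobi equation is then the Lagrange multiplier rule for $\ell$ (Proposition~\ref{prop:kernel}). The same subtraction shows that the increasing family is continuous after all (Proposition~\ref{prop:nest}), so the classical counting argument applies directly.

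That counting argument is not new. It goes back to Hestenes \cite{Hes51}; see also Uhlenbeck \cite{Uhl73} and Frid and Thayer \cite{FrTh90}, and, for intervals of focal points, Mikami \cite{Mik70} and Gregory \cite{Gre71}. We prove it in full in Section~\ref{sec:abstract}. Solving the constraint with fields $f\mathcal Y$, the orthogonality of such fields to the constrained space, and the compactness argument come from \cite{GMPT01,PiTa02}, and the first and third are also used in \cite{JMP}. The splitting for a free final endpoint is that of \cite{PiTa99}. No result of these papers is assumed: we use only textbook facts on compact operators, on $H^1$ of an interval and on linear differential equations.

\section{An index theorem for nested subspaces}\label{sec:abstract}

The index $\ind$ of a symmetric bilinear form is the supremum of the dimensions of the subspaces on which it is negative definite. Let $X$ be a real Hilbert space, let $K$ be a compact self-adjoint operator on $X$, and put
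\[
B(x,y)=\langle x-Kx,y\rangle .
\]
Let $(X_t)_{t\in[0,1]}$ be a nondecreasing family of closed subspaces with $X_0=\{0\}$. The spectral theorem, applied to the compression of $K$ to $X_t$, gives a splitting
\[
X_t=E_t^-\oplus E_t^0\oplus E_t^+
\]
that is orthogonal for both $\langle\cdot,\cdot\rangle$ and $B$. Here $E^0_t$ is the kernel of $B|_{X_t}$, the form is negative definite on $E_t^-$ and positive definite on $E_t^+$, and the numbers
\[
i(t)=\dim E_t^-,\qquad \nu(t)=\dim E_t^0,\qquad j(t)=i(t)+\nu(t)
\]
are finite. A negative definite subspace of $X_t$ meets $E_t^0\oplus E_t^+$ trivially, and a negative semidefinite one meets $E_t^+$ trivially. Hence $i(t)$ and $j(t)$ are the largest dimensions of subspaces of these two kinds. So $i$ and $j$ are nondecreasing and integer valued, and $i$, $j$, $\nu$ are step functions with finitely many jumps.

\begin{proposition}\label{prop:abstract}
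Assume that
\begin{equation}\label{eq:cont}
\overline{\bigcup_{s<t}X_s}=X_t\quad(0<t\le1),\qquad \bigcap_{s>t}X_s=X_t\quad(0\le t<1).
\end{equation}
Then:
\begin{itemize}
\item[(a)] $i(1)=\sum_{0<t<1}\big[\nu(t)-\nu(t^+)\big]$;
\item[(b)] for each $t<1$, we have $E_s^0\subset X_t$ for all $s>t$ close enough to $t$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The function $i$ is left continuous.} Approximate a basis of $E_t^-$ by vectors in some $X_s$ with $s<t$. If the approximation is good enough, the matrix of $B$ on these vectors is still negative definite, so $i(s)\ge i(t)$.

\emph{The function $j$ is right continuous.} Put $E=E_t^-\oplus E_t^0$. We claim that $B$ is positive definite on $X_s\cap E^\perp$ for $s>t$ close to $t$. Otherwise there are $s_k\downarrow t$ and unit vectors $x_k\in X_{s_k}\cap E^\perp$ with $\langle Kx_k,x_k\rangle\ge1$. A subsequence converges weakly to some $x$ with $\|x\|\le1$. By \eqref{eq:cont}, $x\in X_t\cap E^\perp=E_t^+$, and by compactness $\langle Kx,x\rangle\ge1$. Thus $x\ne0$ and $B(x,x)\le0$, a contradiction. Since $X_s\cap E^\perp$ has codimension $j(t)$ in $X_s$, the claim gives $j(s)\le j(t)$.

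It follows that $i(0^+)\le j(0^+)=0$ and that $i(t^+)-i(t)=\nu(t)-\nu(t^+)$. Adding the jumps of the left continuous function $i$ proves (a).

For (b), take $s>t$ with $j(s)=j(t)$. The space $E\cap(E_s^0\oplus E_s^+)$ has dimension at least $j(t)-i(s)=\nu(s)$. It is contained in $E_s^0$, because $B$ is negative semidefinite on it. So it equals $E_s^0$, and $E_s^0\subset E\subset X_t$.
\end{proof}

\section{Morse--Sturm systems and pseudo Jacobi fields}\label{sec:MS}

\subsection{The data}
Let $g$ be a nondegenerate symmetric bilinear form of index $1$ on $\R^n$; from now on $\perp$ refers to $g$. Let $R(t)$, $t\in[0,1]$, be a continuous family of $g$-symmetric endomorphisms, $P\subset\R^n$ a nondegenerate subspace, and $S:P\to P$ a $g$-symmetric map. A \emph{Jacobi field} is a solution of $J''=RJ$. It is a \emph{$P$-Jacobi field} if $J(0)\in P$ and $J'(0)+SJ(0)\in P^\perp$. Fix a Jacobi field $Y$ such that $N=g(Y,Y)$ is negative on $[0,1]$, and set
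\[
c(V)=g(V',Y)-g(V,Y'),\qquad
m=\Big(\frac YN\Big)'+\frac{Y'}N=\frac2N\Big(Y'-\frac{g(Y',Y)}N\,Y\Big).
\]
Thus $Y$ is admissible when $m(0)\ne0$ and singular when $m\equiv0$. For $t\in[0,1]$ define
\begin{align*}
H_t&=\big\{V\in H^1([0,1];\R^n):V(0)\in P,\ V=0\text{ on }[t,1]\big\},\\
\W_t&=\big\{V\in H_t:c(V)=0\text{ a.e.}\big\},
\end{align*}
and write $\W=\W_1$. These are closed subspaces of $H^1$. A field on $[0,t]$ that vanishes at $t$ will be identified with its extension by zero. The index form is
\[
I(V,W)=\int_0^1\big[g(V',W')+g(RV,W)\big]\,\de r-g\big(SV(0),W(0)\big).
\]

\begin{definition}\label{def:pseudo}
A \emph{pseudo Jacobi field} on $[0,t]$ is a map $V\in C^2([0,t];\R^n)$ with $c(V)=0$ and $V(0)\in P$ such that, for some $\lambda\in\R$,
\begin{equation}\label{eq:pseudo}
V''-RV=\lambda m,\qquad V'(0)+SV(0)-\lambda\,\frac{Y(0)}{N(0)}\in P^\perp .
\end{equation}
For $t\in\left]0,1\right]$, the \emph{multiplicity} $\nu(t)$ is the dimension of the space of such fields with $V(t)=0$. The instant $t$ is \emph{pseudo focal} if $\nu(t)>0$.
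\end{definition}

\begin{remark}\label{rem:conventions}
In \cite[Definition 3.10]{JMP} the last term of \eqref{eq:pseudo} has the opposite sign, and $\lambda$ is set to zero for singular $Y$. Neither difference matters if $Y(0)\in P^\perp$, in particular for a fixed initial point. Otherwise \eqref{eq:pseudo} is the condition that describes the kernel of the index form, as intended in \cite[Proposition 3.11]{JMP}, and either of the printed conventions can give a wrong count (Subsection~\ref{sub:conventions}).

Under the hypotheses of \cite{JMP} one may equally well compute $\nu(t)$ with fields defined on all of $[0,1]$. Indeed, continuing the differential equation preserves the constraint, because $c(V)'=\lambda g(m,Y)=0$. Moreover, a field that vanishes on $[0,t]$ has $\lambda m(0)=0$ and $\lambda Y(0)\in P^\perp$. Each of the three hypotheses then gives $\lambda m\equiv0$, so the field is zero.
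\end{remark}

\subsection{The projection along the Jacobi field}
For $W\in H_1$ put
\[
f_W(r)=-\int_r^1\frac{c(W)}N,\qquad \Pi W=W-f_WY,\qquad \ell(W)=f_W(0).
\]
The linear maps $\Pi$ and $\ell$ are continuous in the $H^1$-norm. An integration by parts gives
\begin{equation}\label{eq:ell}
\ell(W)=\int_0^1g(m,W)\,\de r+\frac{g\big(Y(0),W(0)\big)}{N(0)} .
\end{equation}

\begin{lemma}\label{lem:proj}
The map $\Pi$ projects $H_t\cap\Ker\,\ell$ onto its subspace $\W_t$. Moreover,
\[
I(V,W)=I(V,\Pi W)\qquad\text{for all }V\in\W,\ W\in H_t\cap\Ker\,\ell .
\]
\end{lemma}

\begin{proof}
If $W\in\W_t$, then $f_W=0$, so $\ell(W)=0$ and $\Pi W=W$. Now let $W\in H_t\cap\Ker\,\ell$. Then $f=f_W$ vanishes at $0$ and on $[t,1]$, and $c(fY)=Nf'=c(W)$. Hence $\Pi W\in\W_t$. For $V\in\W$ we have $g(V',Y)=g(V,Y')$ and $g(RV,Y)=g(V,Y'')$, so
\begin{align*}
I(V,fY)&=\int_0^1\big[f'g(V,Y')+f\,g(V',Y')+f\,g(V,Y'')\big]\,\de r\\
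&=\Big[f\,g(V,Y')\Big]_0^1=0.\qedhere
\end{align*}
\end{proof}

\subsection{Kernel and continuity of the constrained spaces}

\begin{proposition}\label{prop:kernel}
For $t\in\left]0,1\right]$, the kernel of $I|_{\W_t}$ consists of the pseudo Jacobi fields on $[0,t]$ that vanish at $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:proj}, a field $V\in\W_t$ is in the kernel if and only if $I(V,\cdot)$ vanishes on $H_t\cap\Ker\,\ell$. This means that $I(V,\cdot)+\lambda\ell=0$ on $H_t$ for some $\lambda\in\R$. By \eqref{eq:ell}, the condition reads
\[
\int_0^t\big[g(V',W')+g(RV+\lambda m,W)\big]\,\de r=g\Big(SV(0)-\lambda\frac{Y(0)}{N(0)},W(0)\Big)
\]
for all $W\in H_t$. This is the weak form of \eqref{eq:pseudo}. Indeed, the fields with $W(0)=0$ give $V''=RV+\lambda m$ weakly, so $V$ is $C^2$ on $[0,t]$. An integration by parts then gives the initial condition, since $W(0)$ is arbitrary in $P$. The same integration by parts proves the converse.
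\end{proof}

\begin{proposition}\label{prop:nest}
For a suitable inner product, $X=\W$, $X_t=\W_t$ and $B=I$ satisfy all the assumptions of Section~\ref{sec:abstract}, including \eqref{eq:cont}.
\end{proposition}

\begin{proof}
Since $Y$ is timelike, the form $g-2g(\cdot,Y)g(\cdot,Y)/N$ is positive definite. As the fields of $\W$ vanish at $1$,
\[
\langle V,W\rangle=\int_0^1\Big[g(V',W')-\frac2N\,g(V',Y)g(W',Y)\Big]\,\de r
\]
is an inner product on $\W$ equivalent to that of $H^1$. The constraint lets us replace $g(V',Y)$ by $g(V,Y')$, and likewise for $W$. After this, $\langle V,W\rangle-I(V,W)$ contains no derivative of $V$ or $W$, so it is bounded by a constant times $\|V\|_\infty\|W\|_\infty$. The embedding $H^1\subset C^0$ is compact, so this difference is $\langle KV,W\rangle$ with $K$ compact and self-adjoint.

The family $\W_t$ is nondecreasing and $\W_0=\{0\}$. The second equality in \eqref{eq:cont} holds because the fields are continuous. For the first, let $V\in\W_t$ and $D=\bigcup_{s<t}H_s$. Extend $V$ by zero beyond $1$ and take $\rho_k\uparrow1$. The fields $W_k(r)=V(r/\rho_k)$ lie in $D$ and converge to $V$ in $H^1$, so $\ell(W_k)\to\ell(V)=0$. If $\ell$ is not identically zero on $D$, choose $U\in D$ with $\ell(U)=1$ and replace $W_k$ by $W_k-\ell(W_k)U$. In either case we now have $W_k\in D\cap\Ker\,\ell$ and $W_k\to V$. By Lemma~\ref{lem:proj}, the fields $\Pi W_k$ lie in $\bigcup_{s<t}\W_s$, and they converge to $\Pi V=V$.
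\end{proof}

\section{The Morse index theorem}\label{sec:index}

\subsection{Fixed final endpoint}
Intervals are understood to have positive length.

\begin{theorem}\label{thm:main}
Let $Y$ be any timelike Jacobi field.
\begin{itemize}
\item[(a)] The multiplicity $\nu$ is a step function with finitely many jumps, and
\begin{equation}\label{eq:general}
\ind\big(I|_\W\big)=\sum_{0<t<1}\big[\nu(t)-\nu(t^+)\big].
\end{equation}
\item[(b)] Unless they contain an interval, the pseudo focal instants form a finite set, and
\begin{equation}\label{eq:count}
\ind\big(I|_\W\big)=\sum_{0<t<1}\nu(t).
\end{equation}
\item[(c)] They contain an interval if and only if some nonzero pseudo Jacobi field vanishes on an interval. This cannot happen if $Y$ is singular or if $m$ vanishes identically on no interval. In particular, it cannot happen if $Y$ is real analytic.
\end{itemize}
\end{theorem}

\begin{proof}
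By Proposition~\ref{prop:kernel}, the multiplicity is the function $\nu$ of Section~\ref{sec:abstract}. So (a) follows from Propositions~\ref{prop:nest} and~\ref{prop:abstract}(a). A step function that is nonzero at no interval's worth of points vanishes away from its finitely many jumps, and its right limits are zero. This gives (b).

Let $t$ be interior to an interval of pseudo focal instants, and let $s>t$ be close to $t$. By Proposition~\ref{prop:abstract}(b), the nonzero pseudo Jacobi fields on $[0,s]$ that vanish at $s$ vanish on all of $[t,s]$. Conversely, let $V\ne0$ be a pseudo Jacobi field that vanishes on an interval. Then $\lambda m=0$ on that interval. Under either assumption in (c) we get $\lambda m\equiv0$, so $V''=RV$ and $V=0$ by uniqueness, a contradiction. Without those assumptions, $V$ is nonzero somewhere to the left or to the right of the interval. In the first case every instant of the interval is pseudo focal. In the second case $V$ may vanish on an initial segment $[0,s]$; such a field is regarded as zero on $[0,s]$, and the criterion in (c) is to be read for fields that are nonzero before the interval on which they vanish. By Remark~\ref{rem:conventions}, this proviso is automatic under the hypotheses of \cite{JMP}. Finally, an analytic $m$ that vanishes on an interval vanishes everywhere.
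\end{proof}

Proposition~\ref{prop:abstract}(b) also explains the term $\nu(t^+)$. For $s>t$ close to $t$, it is the dimension of the space of pseudo Jacobi fields on $[0,s]$ that vanish on $[t,s]$. So \eqref{eq:general} counts the fields that vanish at $t$, modulo those that remain zero for a while afterwards. As in the Riemannian theorem, the instant $t=1$ contributes to the nullity and not to the index.

\subsection{Free final endpoint}
Let $Q\subset\R^n$ be a subspace and $S^Q:Q\to Q$ a $g$-symmetric map. Define
\begin{gather*}
\Hi=\big\{V\in H^1([0,1];\R^n):V(0)\in P,\ V(1)\in Q,\ c(V)=0\big\},\\
I_{P,Q}(V,W)=I(V,W)+g\big(S^QV(1),W(1)\big).
\end{gather*}
Let $\J$ be the space of $P$-Jacobi fields that lie in $\Hi$, and put
\[
F(J_1,J_2)=g\big(J_1'(1)+S^QJ_1(1),J_2(1)\big).
\]

\begin{theorem}\label{thm:twoends}
If every vector of $Q$ is the value at $1$ of a $P$-Jacobi field $J$ with $c(J)=0$, then
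\[
\ind\big(I_{P,Q}|_\Hi\big)=\ind\big(I|_\W\big)+\ind\big(F|_\J\big).
\]
\end{theorem}

\begin{proof}
For $J\in\J$ and $W\in\Hi$, an integration by parts gives
\[
I_{P,Q}(J,W)=g\big(J'(1)+S^QJ(1),W(1)\big).
\]
So the map $\W\times\J\to\Hi$, $(V,J)\mapsto V+J$, pulls $I_{P,Q}$ back to the orthogonal sum of $I|_\W$ and $F|_\J$. This map is onto by assumption. The index is unchanged by pull-back under a linear surjection, and it is additive on orthogonal sums.
\end{proof}

In the singular case one can count ordinary focal instants, as in \cite[Theorem 4.12]{JMP}. Recall that $t$ is \emph{$P$-focal} if a nonzero $P$-Jacobi field vanishes at $t$, and that its multiplicity is the dimension of the space of $P$-Jacobi fields vanishing there. Define $\Hi^*$ like $\Hi$, but with $c(V)$ an arbitrary constant, and let $\J^*$ be the space of $P$-Jacobi fields in $\Hi^*$.

\begin{corollary}\label{cor:singular}
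Let $Y$ be singular, with $Y(0)\in P^\perp$. Suppose that every vector of $Q$ is the value at $1$ of a $P$-Jacobi field. Then the $P$-focal instants form a finite set, and $\ind(I_{P,Q}|_{\Hi^*})$ is the number of those in $\left]0,1\right[$, counted with multiplicity, plus $\ind(F|_{\J^*})$.
\end{corollary}

\begin{proof}
Here $\lambda$ drops out of \eqref{eq:pseudo}, and $\ell=0$ by \eqref{eq:ell}. If $W\in H_t$ and $c(W)$ is a constant $C$ on $[0,t]$, then $0=\ell(W)=-C\int_0^tN^{-1}$, so $C=0$. Since $c(J)$ is constant for every Jacobi field, focal and pseudo focal instants coincide, with the same multiplicities. For the same reason, $\Hi^*=\W+\J^*$. Now repeat the proof of Theorem~\ref{thm:twoends} with $\Hi^*$ and $\J^*$, and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Geodesics}
Let $\gamma:[0,1]\to M$ be a geodesic of a Lorentzian manifold $(M,g)$, orthogonal at its endpoints to nondegenerate submanifolds $\mathcal P$ and $\mathcal Q$. Let $\mathcal Y$ be a timelike Jacobi field along $\gamma$. In a parallel orthonormal frame, the curvature operator $V\mapsto R(\dot\gamma,V)\dot\gamma$, the field $\mathcal Y$, and the tangent spaces and shape operators of $\mathcal P$ and $\mathcal Q$ become data $R,Y,P,Q,S,S^Q$ as above. The index form of $\gamma$ becomes $I_{P,Q}$. All our definitions carry over, and Theorems~\ref{thm:main} and~\ref{thm:twoends} give the following.

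\begin{theorem}\label{thm:geom}
Suppose that every vector of $T_{\gamma(1)}\mathcal Q$ is the final value of a $\mathcal P$-Jacobi field $J$ with $c(J)=0$. Consider the $H^1$ vector fields $V$ along $\gamma$ that are tangent to $\mathcal P$ and $\mathcal Q$ at the endpoints and satisfy $c(V)=0$. On this space, the index form of $\gamma$ has index
\[
\sum_{0<t<1}\big[\nu(t)-\nu(t^+)\big]+\ind\big(F|_\J\big).
\]
Unless the pseudo focal instants contain an interval, they form a finite set, and the sum is the number of those in $\left]0,1\right[$, counted with multiplicity.\qed
\end{theorem}

\section{Examples on the distribution of pseudo focal points}\label{sec:examples}

The examples of this section are not used above. They show that our departures from the wording of \cite{JMP} are necessary.

\subsection{An interval of pseudo focal instants}
Choose $u\in C^\infty(\R)$ with $u(0)=0$, $u''(0)\ne0$ and $u=0$ on $\left[\frac12,\infty\right[$. Choose a number $\omega>0$ and a smooth function $A$ such that
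\[
\int_0^1(u')^2=\omega^2\int_0^1u^2,\qquad A'=-u''-\omega^2u .
\]
On $\R^3$ consider the Lorentzian metric
\[
g=e^{-\omega^2y^2}\de x^2+\de y^2-\big(\de z+A(x)\,\de y\big)^2,
\]
the unit timelike Killing field $\mathcal Y=\partial_z$, and the curve $\gamma(r)=(r,0,0)$ with fixed endpoints. Expand the action $\frac12\int g(\dot\gamma,\dot\gamma)$ to second order in the direction of a field with coordinate components $V=(\xi,w,\theta)$. This shows that $\gamma$ is a geodesic and that
\[
I(V,V)=\int_0^1\big[(\xi')^2+(w')^2-\omega^2w^2-(\theta'+Aw')^2\big]\,\de r .
\]
Since $\mathcal Y$ is Killing, $c(V)$ is the linearization of $g(\dot\gamma,\mathcal Y)$, so $c(V)=-(\theta'+Aw')$. The field $\mathcal Y$ is admissible, because $g(\mathcal Y',\mathcal Y)=0$ while $g(\mathcal Y',\partial_y)=-A'/2$ is nonzero at $0$.

We have
\[
\int_0^1Au'=-\int_0^1A'u=\int_0^1\big[\omega^2u^2-(u')^2\big]=0 .
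\]
Hence $V(r)=\big(0,\,u(r),\,-\int_0^rAu'\big)$ is a nonzero element of $\W_{1/2}$. For every $W=(\xi,w,\theta)\in\W$,
\[
I(V,W)=\int_0^1\big[u'w'-\omega^2uw\big]=\int_0^1A'w=-\int_0^1Aw'=\int_0^1\theta'=0 .
\]
So $V$ lies in the kernel of $I|_{\W_t}$ for all $t\ge\frac12$. By Proposition~\ref{prop:kernel}, every instant of $\left[\frac12,1\right]$ is pseudo focal, although the index is finite.

Here $P=\{0\}$, so our definition agrees with that of \cite{JMP}. The example therefore contradicts Theorems 4.7 and 4.9 and Corollary 4.10 of that paper as printed. The step that fails there is the unique continuation hypothesis (2) of \cite[Proposition 2.9]{JMP}, whose verification is left to the reader in the proof of Theorem 4.7.

\subsection{The initial condition}\label{sub:conventions}
In both examples below, $n=2$, $g=-\de x_0^2+\de x_1^2$ and $R=0$. We write $V=(V_0,V_1)$ and use $L^2$-norms.

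\smallskip
\emph{The sign of the multiplier.} Take $Y(r)=(1,r/2)$, $P=\R\times\{0\}$ and $S=\sigma\,\mathrm{Id}$. On $\W$ the component $V_1$ is an arbitrary element of $H^1_0$, and $2V_0'=rV_1'-V_1$. It follows that $V_0(0)=\int_0^1V_1$, that $\|V_0'\|\le\frac12(1+\frac1\pi)\|V_1'\|$, and that
\[
I(V,V)=\|V_1'\|^2-\|V_0'\|^2+\sigma V_0(0)^2 .
\]
For $\sigma\ge0$ this form is positive definite, so there are no pseudo focal instants. For $\sigma$ large and negative its index is positive. The initial condition in \eqref{eq:pseudo} reads $\sigma V_0(0)+\lambda=0$, so reversing the sign of $\lambda$ in it amounts to replacing $\sigma$ by $-\sigma$. With the reversed sign, large negative $\sigma$ would give a positive index and no pseudo focal instant.

\smallskip
\emph{The multiplier in the singular case.} Take $Y=(1,0)$, $P=\R^2$ and $S(x_0,x_1)=(x_1,\,2x_1-x_0)$. On $\W$ we have $V_0=0$ and $I(V,V)=\|V_1'\|^2-2V_1(0)^2$, which is negative for $V_1=1-r$. A pseudo Jacobi field that vanishes at some instant has $V_0=0$, $V_1''=0$, $V_1(0)+\lambda=0$ and $V_1'(0)+2V_1(0)=0$. Imposing $\lambda=0$ leaves only $V=0$. Leaving $\lambda$ free gives the single pseudo focal instant $t=\frac12$, in agreement with \eqref{eq:count}.

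\end{document}
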